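\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newcommand{\TRH}{T_\mathrm{RH}}
\newcommand{\zRH}{z_\mathrm{RH}}
\newcommand{\mpl}{m_\mathrm{pl}}
\newcommand{\YB}{Y_\mathrm{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\begin{center}
{\Large\bf Non-thermal leptogenesis from inflaton decays at the TeV scale without resonance}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Studies of non-thermal leptogenesis in the type-I seesaw model find that the lightest right-handed neutrino (RHN) must have a mass $M_1\gtrsim10^7$~GeV when the other two are much heavier. We show that $M_1=4$~TeV is sufficient, with a reheating temperature of $800$~GeV. The two heavier RHNs form a pseudo-Dirac pair and act only as virtual states. They induce flavored CP asymmetries that conserve lepton number, and the washout during reheating converts these into a net B$-$L. First, we bound the solution of the leading-order three-flavor Boltzmann equations analytically from both sides, including the flavor-changing scatterings that limit this mechanism to $M_1\gtrsim10^6$~GeV in the thermal case. The attainable asymmetry scales as $\sqrt{M_1}$ rather than $M_1$. For explicit Yukawa couplings that fit the oscillation data without large cancellations, we obtain $\YB\geq8.9\times10^{-11}\,(3M_1/M_\phi)\,(M_1/4~\mathrm{TeV})^{1/2}$, where $M_\phi$ is the inflaton mass. Second, we show that a tilted Coleman--Weinberg potential realizes this scenario with $M_1\simeq7$~TeV and $n_s\simeq0.967$.
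\end{abstract}

\section{Introduction}

The Standard Model (SM) accounts for neither neutrino masses nor the baryon asymmetry of the Universe. For the normal mass ordering, the measured values are~\cite{Esteban,Planck6}
\begin{gather}
\Delta m^2_{21}\simeq7.42\times10^{-5}~\mathrm{eV}^2\;,\qquad
\Delta m^2_{31}\simeq2.515\times10^{-3}~\mathrm{eV}^2\;,\label{eq:nuobs}\\
\YB=n_\mathrm{B}/s=(8.72\pm0.08)\times10^{-11}\;.\label{eq:YBobs}
\end{gather}
Right-handed neutrinos (RHNs) explain the former through the seesaw mechanism and the latter through leptogenesis~\cite{FY}. The two explanations constrain each other. In the limit of a strong mass hierarchy, the CP asymmetry of the lightest RHN $N_1$ obeys the Davidson--Ibarra bound~\cite{DI},
\begin{align}
|\epsilon|\leq\epsilon_\mathrm{DI}=\frac{3M_1m_3}{16\pi v^2}\simeq10^{-16}\,\frac{M_1}{\mathrm{GeV}}\;,\label{eq:DI}
\end{align}
where $v=174$~GeV and $m_3\simeq0.05$~eV. Thermal leptogenesis then needs $M_1\gtrsim10^9$~GeV.

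Inflaton decays can produce many more RHNs than a thermal bath~\cite{LS}, which relaxes the requirement to $M_1\gtrsim10^7$~GeV~\cite{Giudice,HP}. Zhang~\cite{Zhang} classified the regimes of this non-thermal leptogenesis and emphasized the {\it strongly non-thermal RHNs} scenario, in which the decay parameter $K$ is large and the reheating temperature $\TRH$ is below $M_1$. The limits found there are $M_1\geq2\times10^7$~GeV for $7.8\leq K\leq45$, and $M_1\geq6\times10^6$~GeV at smaller $K$ with flavor effects. The same paper quotes $\TRH\geq10^3$~GeV, but that estimate combines $\epsilon\sim10^{-6}$ with $M_1\sim10^7$~GeV, contrary to Eq.~\eqref{eq:DI}. Imposing Eq.~\eqref{eq:DI} gives $\TRH\gtrsim2\times10^6$~GeV~\cite{HP}. Recent extensions treat three decaying RHNs without washout~\cite{Zhang26} and flavor decoherence at high scales~\cite{YuZhou}.

The flavored CP asymmetries also contain a part that conserves lepton number and is not subject to Eq.~\eqref{eq:DI}~\cite{CRV}. It sums to zero over flavors, but flavor-dependent washout can turn it into a net asymmetry~\cite{NNRR}. Antusch {\it et al.}~\cite{Antusch} pointed out that it is large when lepton number is approximately conserved. The same couplings, however, equilibrate the lepton flavors~\cite{Antusch,ALN}. Including this effect, Racker, Pe\~na and Rius~\cite{RPR} found that thermal leptogenesis works down to $M_1\sim10^6$~GeV. The neutrino sector and the CP source used below are taken from these works. Tuned cancellations in the light neutrino masses lead to a similar scale~\cite{Hambye,Moffat}.

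Lower scales have been obtained by other means. These include decaying RHNs of degenerate or comparable masses~\cite{PU,ADK}, RHN oscillations~\cite{ARS}, thermal resonances~\cite{LiP}, and new CP-violating interactions~\cite{Spalding,HL}. Very low reheating temperatures are studied in Refs.~\cite{Garcia,Barman}. For the non-resonant decay of an RHN much lighter than the others, with CP violation from the seesaw couplings alone, we know of no viable mass much below $10^6$~GeV.

In this work we lower that mass to $4$~TeV by placing the lepton-number-conserving source in the strongly non-thermal scenario. The gain is large because the flavor-equilibration rate, relative to the Hubble rate, scales as $\epsilon_\alpha^2(T/M_1)^3\,\mpl/M_1$. Non-thermal production reduces both the CP asymmetry $\epsilon_\alpha$ that is needed and the relevant $T/M_1$. The inverse decays must remain active, so the effect is absent from estimates that neglect washout.

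Section~\ref{sec:nt} derives the bounds on the asymmetry without specifying the inflaton potential. Section~\ref{sec:inf} gives an inflation model, and Sec.~\ref{sec:con} concludes. All results are analytic, and the quoted numbers are evaluations of the formulas displayed.

\section{Non-thermal leptogenesis}\label{sec:nt}

As in Ref.~\cite{Zhang}, the inflaton $\phi$ oscillates about a quadratic minimum, dominates the Universe, and decays only through $\phi\to N_1N_1$ with a constant rate $\Gamma_\phi$.

\subsection{Relevant quantities}

We write the type-I seesaw Lagrangian with three RHNs as
\begin{align}
-\mathcal L\supset\tfrac12M_1\overline{N_1^c}N_1+M_\Psi\overline{N_2^c}N_3
+\overline{L}_\alpha\widetilde H\left(y_\alpha N_1+h_\alpha N_2+h'_\alpha N_3\right)+\mathrm{h.c.}\;,\label{eq:L}
\end{align}
with $M_\Psi\gg M_1$ and $2M_1<M_\phi<M_\Psi$. For $y=h'=0$, lepton number is conserved and $N_{2,3}$ form a Dirac fermion $\Psi$. It is therefore natural to have $y,h'\ll h$~\cite{Gavela,RPR}. The light neutrino mass matrix is
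\begin{align}
m_\nu=-v^2\left[\frac{yy^T}{M_1}+\frac{hh'^T+h'h^T}{M_\Psi}\right].\label{eq:mnu}
\end{align}

Let $H_R(T)=(4\pi^3g_*/45)^{1/2}T^2/\mpl=17.15\,T^2/\mpl$, with $g_*=106.75$ and $\mpl=1.221\times10^{19}$~GeV. The reheating temperature is defined by $H_R(\TRH)=\Gamma_\phi$. The $N_1$ width and the decay parameter are
\begin{align}
\Gamma_N=\frac{y^\dagger y}{8\pi}M_1\;,\qquad
K=\frac{\Gamma_N}{H_R(M_1)}=\frac{\widetilde m_1}{1.07\times10^{-3}~\mathrm{eV}}\;,\qquad
\widetilde m_1=\frac{v^2y^\dagger y}{M_1}\;.
\end{align}
We use $z=M_1/T$ and $\zRH=M_1/\TRH$, so that $\Gamma_N/\Gamma_\phi=K\zRH^2$. The flavor structure is described by
\begin{align}
u=\frac{y}{\sqrt{y^\dagger y}}\;,\qquad P_\alpha=|u_\alpha|^2\;,\qquad
c_{\alpha\beta}=\frac{h_\alpha h_\beta^*}{M_\Psi^2}\;,\qquad
\eta=M_1^2\,\mathrm{Tr}\,c\;.
\end{align}

In the RHN mass basis, the lepton-number-conserving part of the CP asymmetry is~\cite{CRV}
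\begin{align}
\epsilon_\alpha=\frac{1}{8\pi(Y^\dagger Y)_{11}}\sum_{j\neq1}
\frac{\mathrm{Im}\left[Y^*_{\alpha1}Y_{\alpha j}(Y^\dagger Y)_{j1}\right]}{1-M_j^2/M_1^2}\;.
\end{align}
The columns of $Y$ are $y$, $(h+h')/\sqrt2$ and $i(h-h')/\sqrt2$. To leading order in $M_1^2/M_\Psi^2$ and $h'/h$,
\begin{align}
\epsilon_\alpha=-\frac{M_1^2}{8\pi}\sum_\beta\mathrm{Im}\left(u_\alpha^*c_{\alpha\beta}u_\beta\right),\qquad
\sum_\alpha\epsilon_\alpha=0\;.\label{eq:eps}
\end{align}
The lepton-number-violating part is of order $\epsilon_\mathrm{DI}$. It will be four orders of magnitude smaller than Eq.~\eqref{eq:eps}, and we drop it.

\subsection{Boltzmann equations}

We follow the densities $n_\alpha$ of the charges $\mathrm B/3-\mathrm L_\alpha$. Below $T\simeq8.5\times10^4$~GeV, all SM Yukawa interactions are in equilibrium~\cite{BS}. Let $\mu_\alpha$ be the chemical potentials of the lepton doublets and $\Sigma=\sum_\alpha\mu_\alpha$. Sphaleron equilibrium gives $\mu_q=-\Sigma/9$, and hypercharge neutrality gives $\mu_H=4\Sigma/21$. Inverting $6n_\alpha/T^2=4\mu_q-3\mu_\alpha+\mu_H$, we recover the standard relation
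\begin{align}
\mu_\alpha+\mu_H=-\frac{3}{T^2}\sum_\beta C_{\alpha\beta}n_\beta\;,\qquad
C_{\alpha\beta}=\frac23\delta_{\alpha\beta}+\frac{40}{711}\;.
\end{align}

Inverse decays contribute $P_\alpha\gamma_D(\mu_\alpha+\mu_H)/T$ to $\dot n_\alpha$, where $\gamma_D=\Gamma_NT^3z^2K_1(z)/\pi^2$ and $K_1$ is the modified Bessel function.

The exchange of $\Psi$ mediates $L_\beta H\to L_\alpha H$, $L_\beta\bar H\to L_\alpha\bar H$ and $L_\beta\bar L_\alpha\to H\bar H$. At low energy, their squared amplitudes summed over isospin are $4|c_{\alpha\beta}|^2$ times $|\hat s\hat u|$, $|\hat s\hat u|$ and $\hat t\hat u$. The reduced cross sections add up to
\begin{align}
\hat\sigma_{\alpha\beta}=\frac{|c_{\alpha\beta}|^2\hat s^2}{4\pi}\left(1+1+\frac13\right),
\end{align}
in agreement with the low-energy limit of Eq.~(3.7) of Ref.~\cite{RPR}. Using $\int_0^\infty t^6K_1(t)\,\dd t=384$, the reaction density is
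\begin{align}
\gamma_{\alpha\beta}=\frac{T}{64\pi^4}\int_0^\infty\dd\hat s\,\sqrt{\hat s}\,\hat\sigma_{\alpha\beta}\,K_1\big(\sqrt{\hat s}/T\big)=\frac{7}{\pi^5}|c_{\alpha\beta}|^2T^8\;.
\end{align}
These processes and their CP conjugates contribute $2\sum_\beta\gamma_{\alpha\beta}(\mu_\alpha-\mu_\beta)/T$ to $\dot n_\alpha$.

In the strongly non-thermal scenario each $N_1$ decays promptly, and the thermal $N_1$ population is negligible. Both statements are checked in Sec.~\ref{sec:valid}. With $x=\Gamma_\phi t$, a fraction $e^{-x}\dd x$ of all $N_1$ decays occurs in the interval $\dd x$. Let $\Delta_\alpha$ be the comoving charge $n_\alpha a^3$ divided by the total comoving number of $N_1$ ever produced, where $a$ is the scale factor. With $\chi=C\Delta$ and a prime denoting $\dd/\dd x$, the equations are
\begin{gather}
\Delta_\alpha'=-\epsilon_\alpha e^{-x}-w\,P_\alpha\chi_\alpha-k\sum_\beta|c_{\alpha\beta}|^2(\chi_\alpha-\chi_\beta)\;,\qquad\Delta_\alpha(0)=0\;,\label{eq:BE}\\
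w=\frac{3}{\pi^2}K\zRH^2\,z^2K_1(z)\;,\qquad k=\frac{42\,T^5}{\pi^5\Gamma_\phi}\;.\label{eq:wk}
\end{gather}
The final baryon asymmetry is
\begin{align}
\YB=c_\mathrm{sph}\,Y_N\,b(x_s)\;,\qquad b=\sum_\alpha\Delta_\alpha\;.\label{eq:YB}
\end{align}
Here $Y_N$ is the total number of $N_1$ divided by the final entropy, and $x_s$ marks sphaleron freeze-out at $T\simeq132$~GeV~\cite{DRT}. The conversion factor lies between $12/37$ and $28/79$~\cite{LaineS}. We use the smaller value in lower bounds and the larger one in upper bounds.

\subsection{Analytical bounds on the bath temperature}\label{sec:bath}

The asymmetry is generated while the inflaton decays, so the sudden-decay approximation is not adequate. We measure energy densities in units of $\rho_\mathrm{RH}=\pi^2g_*\TRH^4/30$. The radiation density $r=(T/\TRH)^4$, the inflaton density $r_\phi$ and $\cH=H/\Gamma_\phi$ obey
\begin{align}
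r_\phi'=-(3\cH+1)r_\phi\;,\qquad r'=-4\cH r+r_\phi\;,\qquad\cH^2=r+r_\phi\;.
\end{align}
Introducing $\Omega=r/\cH^2=1-e^{-\omega}$, we find
\begin{align}
(1/\cH)'=\tfrac12(3+\Omega)\;,\qquad\omega'=1-\cH\Omega\;.\label{eq:bg}
\end{align}
Inflation ends at $H\gg\Gamma_\phi$, so we set $1/\cH=\Omega=0$ at $x=0$. The solution can be bounded in four steps.
\begin{enumerate}
\item From $0\leq\Omega\leq1$ we have $1/(2x)\leq\cH\leq2/(3x)$. Since $\Omega\leq\omega$, it follows that $(x^{2/3}\omega)'\geq x^{2/3}$, and hence $\omega\geq3x/5$. Integrating the first of Eqs.~\eqref{eq:bg} gives $1/\cH\geq2x-\frac56(1-e^{-3x/5})$.
\item Wherever $\Omega>2x/3$, we would have $\cH\Omega>1/3$ and $\Omega'=(1-\Omega)(1-\cH\Omega)<2/3$. Therefore $\Omega\leq2x/3$, and $1/\cH\leq\frac32x(1+x/9)$.
\item Combining this with $\Omega\geq\frac35x(1-\frac3{10}x)$ gives $\cH\Omega\geq\frac25-\frac x6$. Hence $\Omega\leq\Omega_+\equiv1-\exp(-3x/5-x^2/12)$. The function $\Omega_+$ is concave, so $\Omega\leq3x/5$ and $1/\cH\leq\frac32x(1+x/10)$.
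\item For $t<x$ we have $a(t)/a(x)\geq(t/x)^{2/3}$. Jensen's inequality then gives
\begin{align}
\frac{r}{r_\phi}=\int_0^x\dd t\,e^{x-t}\,\frac{a(t)}{a(x)}\geq\frac{3x}{5}\,e^{3x/8}\;.\label{eq:ratio}
\end{align}
\end{enumerate}
Using $r=\cH^2\Omega$ and $1/\Omega=1+r_\phi/r$, we conclude that $r_-\leq r\leq r_+$ for all $x>0$, where
\begin{align}
\frac1{r_-}=\frac{9x}{4}\left(1+\frac x{10}\right)^2\left(x+\frac53e^{-3x/8}\right),\qquad
r_+=\frac{1-e^{-3x/5-x^2/12}}{\left[2x-\frac56\left(1-e^{-3x/5}\right)\right]^2}\;.\label{eq:rpm}
\end{align}
At $x=1$, the two corresponding temperatures differ by $2.3\%$.

To find the final entropy, we normalize $a$ by $r_\phi=e^{-x}/a^3$. Then $ra^4\to E\equiv\int_0^\infty a\,e^{-x}\dd x$ at late times. The identity $a^3=e^{\omega-x}/\cH^2$ and step 1 imply
\begin{align}
(3x/2)^{2/3}e^{-2x/15}\leq a\leq(3x/2)^{2/3}\;,
\end{align}
so that $0.96\leq E\leq1.183$. With $s=4\rho_R/(3T)$ and two RHNs per inflaton,
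\begin{align}
Y_N=\frac32\,\frac{\TRH}{M_\phi}\,E^{-3/4}\;,\qquad0.88\leq E^{-3/4}\leq1.04\;.\label{eq:YN}
\end{align}

\subsection{Final efficiency}\label{sec:eff}

\subsubsection{Scaling with $M_1$ and a general upper bound}

Fix $K$, $\zRH$, $M_\phi/M_1$ and the directions of $y$ and $h$ in flavor space. The source in Eq.~\eqref{eq:BE} is proportional to $\eta$, the washout is independent of $\eta$ and $M_1$, and the last term is proportional to $\eta^2\mpl/M_1$. If the washout ends before $x_s$, the solution has the form $\YB=\eta\,f(\eta^2\mpl/M_1)$. Optimizing over $\eta$ thus gives an asymmetry proportional to $\sqrt{M_1/\mpl}$.

The coefficient is bounded for every flavor structure. Define $X^2=\sum_{\alpha<\beta}|c_{\alpha\beta}|^2(\chi_\alpha-\chi_\beta)^2$. The summand in Eq.~\eqref{eq:eps} is antisymmetric and $\sum_{\alpha<\beta}P_\alpha P_\beta\leq1/3$. The Cauchy--Schwarz inequality therefore gives $|\sum_\alpha\epsilon_\alpha\chi_\alpha|\leq M_1^2X/(8\sqrt3\,\pi)$. Since the washout term can only reduce $\Delta^TC\Delta$,
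\begin{align}
(\Delta^TC\Delta)'\leq\frac{M_1^2e^{-x}}{4\sqrt3\,\pi}X-2kX^2\leq\frac{M_1^4\,e^{-2x}}{384\pi^2k}\;.\label{eq:lyap}
\end{align}
Step 1 and Eq.~\eqref{eq:ratio} imply $1/r\leq4x^2+20x/3$. H\"older's inequality then gives
\begin{align}
\int_0^\infty e^{-2x}r^{-5/4}\,\dd x\leq\left(\frac83\right)^{3/4}\left(\frac{388}{9}\right)^{1/4}<5.4\;.
\end{align}
We integrate Eq.~\eqref{eq:lyap} and use $\Delta^TC\Delta\geq\frac{22}{79}b^2$ to obtain $|b|\leq0.80\,(\zRH^3M_1/\mpl)^{1/2}$. Hence
\begin{align}
|\YB|\leq0.45\,\frac{M_1}{M_\phi}\left(\frac{\zRH M_1}{\mpl}\right)^{1/2}.\label{eq:ceiling}
\end{align}

\subsubsection{A lower bound}

For a lower bound, it suffices to consider couplings with
\begin{align}
P_e=p<\tfrac13\;,\qquad P_\mu=P_\tau\;,\qquad|c_{e\mu}|=|c_{e\tau}|\;,\qquad\epsilon_e<0\;.\label{eq:sym}
\end{align}
In terms of $d=\Delta_e-b/3$, we have $\chi_e=\frac23d+\frac{22}{79}b$ and $\chi_\mu+\chi_\tau=-\frac23d+\frac{44}{79}b$. The difference $\Delta_\mu-\Delta_\tau$ decouples, and Eq.~\eqref{eq:BE} reduces exactly to
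\begin{align}
\begin{pmatrix}b\\d\end{pmatrix}'=-w\,\mathsf A\begin{pmatrix}b\\d\end{pmatrix}
+\begin{pmatrix}0\\|\epsilon_e|e^{-x}-\sigma r^{5/4}d\end{pmatrix},\qquad
\mathsf A=\begin{pmatrix}\frac{22}{79}&-\frac{1-3p}{3}\\[3pt]-\frac{22(1-3p)}{237}&\frac{1+3p}{9}\end{pmatrix}.\label{eq:two}
\end{align}
The strength of flavor equilibration is measured by
\begin{align}
\sigma=\frac{84}{\pi^5}\,\frac{|c_{e\mu}|^2\,\TRH^5}{\Gamma_\phi}\;.\label{eq:sigma}
\end{align}
The eigenvalues $\lambda_+>\lambda_-$ of $\mathsf A$ satisfy
\begin{align}
\lambda_++\lambda_-=\frac{22}{79}+\frac{1+3p}{9}\;,\qquad\lambda_+\lambda_-=\frac{22}{79}\,p(1-p)\;.
\end{align}

The off-diagonal entries of $-\mathsf A$ are positive. It follows that $b$ and $d$ never become negative, and that all entries of $e^{-\mathsf AW}$ are non-negative for $W\geq0$. In particular,
\begin{align}
\left(e^{-\mathsf AW}\right)_{bd}=G\left(e^{-\lambda_-W}-e^{-\lambda_+W}\right),\qquad
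G=\frac{1-3p}{3(\lambda_+-\lambda_-)}\;.
\end{align}
Because the propagator is non-negative, deleting the term $-\sigma r^{5/4}d$ can only increase $b$. Likewise, adding a term $-\sigma r^{5/4}b$ to the first equation can only decrease $b$. In both modified systems the coefficient matrices at different times commute, so they can be integrated directly. We obtain
\begin{gather}
G\,\mathcal I(\sigma)\leq\frac{b(x_s)}{|\epsilon_e|}\leq G\,\mathcal I(0)\;,\label{eq:sandwich}\\
\mathcal I(\sigma)=\int_0^{x_s}\dd x\;e^{-x-\sigma F(x)}\left[e^{-\lambda_-W(x)}-e^{-\lambda_+W(x)}\right],\label{eq:I}
\end{gather}
where $W(x)=\int_x^{x_s}w\,\dd t$ and $F(x)=\int_x^{x_s}r^{5/4}\,\dd t$.

The bracket in Eq.~\eqref{eq:I} selects the decays with $1/\lambda_+\lesssim W\lesssim1/\lambda_-$. For these decays, the $\mu$ and $\tau$ asymmetries are erased while the opposite electron asymmetry survives. The mechanism is efficient when a sizable fraction of the inflatons decays in this window.

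\subsection{Neutrino masses, the RHN mass and the reheating temperature}\label{sec:mass}

\subsubsection{Yukawa couplings}

We now show that Eq.~\eqref{eq:sym} is compatible with the oscillation data. We take $m_1=0$, the mass splittings of Eq.~\eqref{eq:nuobs}, and
\begin{align}
\sin^2\theta_{12}=0.307\;,\quad\sin^2\theta_{23}=0.56\;,\quad\sin^2\theta_{13}=0.022\;,\quad\delta=\pi\;,
\end{align}
which agree with the global fit~\cite{Esteban}. Then $m_\nu=m_2e^{i\vartheta}U_2U_2^T+m_3U_3U_3^T$, where $\vartheta$ is the Majorana phase and the columns of the mixing matrix are
\begin{align}
U_1=\begin{pmatrix}0.8233\\-0.2751\\0.4965\end{pmatrix},\quad
U_2=\begin{pmatrix}0.5480\\0.6137\\-0.5684\end{pmatrix},\quad
U_3=\begin{pmatrix}-0.1483\\0.7401\\0.6560\end{pmatrix}.
\end{align}
The plane orthogonal to $U_1$ is spanned by $\xi_1=(-0.2689,1,1)^T$ and $\xi_2=(0.9373,1,-1)^T$. We choose
\begin{align}
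y\propto\xi_1\;,\qquad h\propto\xi_1-\tfrac i2\,\xi_2\;.\label{eq:texture}
\end{align}

Let $\zeta=(U_3^Th)U_2-(U_2^Th)U_3$, so that $\zeta^Th=0$. A symmetric matrix $S$ on this plane has the form $hh'^T+h'h^T$ if and only if $\zeta^TS\zeta=0$. Equation~\eqref{eq:mnu} therefore has a solution $h'$ once the complex normalization of $y$ is fixed by $-v^2(\zeta^Ty)^2/M_1=\zeta^Tm_\nu\zeta$. This gives
\begin{align}
\widetilde m_1=\frac{|\xi_1|^2\,|\zeta^Tm_\nu\zeta|}{|\zeta^T\xi_1|^2}=\left|1.024\,m_3+2.897\,m_2e^{i\vartheta'}\right|,
\end{align}
where $\vartheta'$ differs from $\vartheta$ by a constant. As the phase varies, $K$ ranges from $25$ to $71$. We choose $K=45$, for which $\widetilde m_1=0.048$~eV. Both terms of Eq.~\eqref{eq:mnu} are then of order $m_3$, so no large cancellation occurs. The magnitude of $h$ remains free, since it can be compensated by that of $h'$.

The couplings in Eq.~\eqref{eq:texture} satisfy Eq.~\eqref{eq:sym}, with
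\begin{gather}
p=0.0349\;,\qquad\lambda_-=0.0249\;,\qquad\lambda_+=0.3763\;,\qquad G=0.849\;,\nonumber\\
\epsilon_e=-0.04357\,\frac{\eta}{8\pi}\;,\qquad M_1^4|c_{e\mu}|^2=0.04682\,\eta^2\;.
\end{gather}
We set $\zRH=5$, so that $\sigma=5.99\times10^{-6}\,\eta^2\mpl/M_1$. Finally, we fix the magnitude of $h$ by requiring $\sigma=2$:
\begin{align}
\eta=1.046\times10^{-5}\left(\frac{M_1}{4~\mathrm{TeV}}\right)^{1/2},\qquad
|\epsilon_e|=1.81\times10^{-8}\left(\frac{M_1}{4~\mathrm{TeV}}\right)^{1/2}.\label{eq:eta}
\end{align}

\subsubsection{Bounding the efficiency integral}

It remains to bound $\mathcal I(2)$ from below. The integrand is non-negative, so we keep only $1/8\leq x\leq4$. By Eq.~\eqref{eq:rpm}, $z\leq z_+\equiv5\,r_-^{-1/4}\leq14.82$ in this interval. For $M_1\geq4$~TeV the temperature is thus above $260$~GeV, and $x_s>4$. The product
\begin{align}
xr_+=\frac{\Omega_+/x}{\left[2-\frac56(1-e^{-3x/5})/x\right]^2}
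\end{align}
is decreasing, because its numerator decreases and its denominator increases. Hence $z\geq5\,r_+(1/8)^{-1/4}>4.18$ for all $x\geq1/8$.

We use $1\leq\sqrt{2z/\pi}\,e^zK_1(z)\leq1+3/(8z)$ and $z^{13/2}e^{-z}\leq289.1$ in Eq.~\eqref{eq:wk}. For $x\geq1/8$ this gives
\begin{align}
w_-\equiv428\,z_+^{3/2}e^{-z_+}\leq w\leq44\,r^{5/4}\;.
\end{align}
In particular, $\lambda_-W\leq1.1F$. With $W_-(x)=\int_x^4w_-\,\dd t$ and $F_+(x)=\int_x^\infty r_+^{5/4}\,\dd t$, we have
\begin{align}
\mathcal I(2)\geq\int_{1/8}^{2}\frac{\dd x}{x}\,g(x)\;,\qquad
g=x\,e^{-x-3.1F_+}\left(1-e^{-0.351W_-}\right).\label{eq:g}
\end{align}

Both $xw_-$ and $g$ are log-concave as functions of $\ln x$, for the following reasons.
\begin{itemize}
\item $\ln z_+$ is convex in $\ln x$. This is clear for the first two factors of $1/r_-$. The last factor has logarithmic derivative $(1-\frac58e^{-3x/8})/(1+\frac{5}{3x}e^{-3x/8})$, which increases.
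\item $\ln w_-$ is a decreasing concave function of $\ln z_+$. Thus $xw_-$ is log-concave. So is $W_-$, since tail integrals of log-concave functions are log-concave~\cite{Prekopa}.
\item $\ln(1-e^{-0.351W_-})$ is an increasing concave function of $\ln W_-$.
\item $F_+$ is convex in $\ln x$, because $xr_+^{5/4}$ decreases. The factor $xe^{-x}$ is log-concave.
\end{itemize}

Take the points $x_j=2^{j/2}/8$. For any function $f$ that is log-concave in $\ln x$,
\begin{align}
\int_{x_j}^{x_{j+1}}\frac{\dd x}{x}\,f\geq\frac{\ln2}{2}\sqrt{f(x_j)f(x_{j+1})}\;.\label{eq:gm}
\end{align}
Applied to $xw_-$, this bounds $W_-$ from below. To bound $F_+$ from above, we use the monotonicity of $xr_+$ and the inequality $r_+\leq(2x-5/6)^{-2}$ for $x\geq2$:
\begin{align}
F_+(x_j)-F_+(x_{j+1})\leq4\left(1-2^{-1/8}\right)x_j\,r_+^{5/4}(x_j)\;,\qquad
F_+(2)\leq\tfrac13\left(\tfrac{19}{6}\right)^{-3/2}.\label{eq:Fcell}
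\end{align}

\begin{table}[t]
\centering
\begin{tabular}{c|cccccc}
\hline
$x_j$&$z_+\leq$&$xw_-\geq$&$W_-\geq$&$xr_+^{5/4}\leq$&$F_+\leq$&$g\geq$\\
\hline
$1/8$&4.20&6.90&15.6&0.305&0.588&0.017\\
$\sqrt2/8$&4.60&7.50&13.1&0.274&0.487&0.032\\
$1/4$&5.06&7.72&10.5&0.243&0.396&0.055\\
$\sqrt2/4$&5.58&7.52&7.90&0.213&0.315&0.087\\
$1/2$&6.19&6.75&5.43&0.183&0.244&0.121\\
$\sqrt2/2$&6.90&5.52&3.32&0.153&0.184&0.135\\
$1$&7.78&3.88&1.71&0.124&0.133&0.109\\
$\sqrt2$&8.88&2.22&0.70&0.096&0.092&0.056\\
$2$&10.31&0.94&0.20&--&0.060&0.015\\
$2\sqrt2$&12.22&0.25&0.03&--&--&--\\
$4$&14.82&0.035&0&--&--&--\\
\hline
\end{tabular}
\caption{Bounds from Eqs.~\eqref{eq:rpm} and \eqref{eq:g}--\eqref{eq:Fcell} for $K=45$, $\zRH=5$ and $\sigma=2$. Each entry is rounded in the direction that weakens the result.}
\label{tab}
\end{table}

The resulting values are listed in Table~\ref{tab}. Applying Eq.~\eqref{eq:gm} to its last column gives
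\begin{align}
\mathcal I(2)\geq\frac{\ln2}{2}\times0.593>0.205\;.\label{eq:Inum}
\end{align}

\subsubsection{Result}

Equations~\eqref{eq:YB}, \eqref{eq:YN}, \eqref{eq:sandwich} and \eqref{eq:Inum} combine to
\begin{align}
\YB\geq\frac{12}{37}\times0.88\times\frac{3M_1}{10M_\phi}\times0.849\times0.205\times|\epsilon_e|\;.
\end{align}
Inserting Eq.~\eqref{eq:eta}, we arrive at the main result,
\begin{align}
\boxed{\;\YB\geq8.9\times10^{-11}\left(\frac{3M_1}{M_\phi}\right)\left(\frac{M_1}{4~\mathrm{TeV}}\right)^{1/2}\;}\label{eq:main}
\end{align}
for $M_1\geq4$~TeV, as long as Eq.~\eqref{eq:BE} applies. The asymmetry is continuous in $\eta$, and by the upper bound in Eq.~\eqref{eq:sandwich} it tends to zero with $\eta$. For the ratio $M_\phi=3M_1$ adopted in Ref.~\cite{Zhang}, the observed value in Eq.~\eqref{eq:YBobs} is therefore reproduced at
\begin{align}
M_1=4~\mathrm{TeV}\;,\qquad M_\phi=12~\mathrm{TeV}\;,\qquad\TRH=800~\mathrm{GeV}\;,\qquad K=45\;,\label{eq:point}
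\end{align}
for some $\eta\leq1.05\times10^{-5}$. At the upper end of this range, $M_\Psi=20M_1$ corresponds to $|h|\simeq0.065$, $|y|\simeq2.5\times10^{-6}$ and $|h'|\sim10^{-9}$. The squared active--sterile mixing is $\eta v^2/M_1^2\simeq2\times10^{-8}$, far below present limits.

\subsection{Range of validity}\label{sec:valid}

Equation~\eqref{eq:main} follows from Eqs.~\eqref{eq:BE} and \eqref{eq:bg} without further approximation. We now examine those equations at the point~\eqref{eq:point}, for $x\geq1/8$.
\begin{itemize}
\item The $N_1$ decay rate, including time dilation, is $750\,\Gamma_\phi$. The decays are prompt.
\item The equilibrium abundance satisfies $n_N^\mathrm{eq}/s<6\times10^{-4}$, compared with $Y_N\simeq0.09$.
\item For $M_\Psi=20M_1$ we have $M_\Psi/T>83$. Real $\Psi$ production is negligible and the contact approximation holds at the percent level. The mass splitting of the pair plays no role.
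\item The muon Yukawa rate is about $10^{-6}$~GeV, while the rates in Eq.~\eqref{eq:BE} are below $10^{-10}$~GeV. The three flavors are fully decohered.
\item The electron Yukawa rate is about $100\,\Gamma_\phi$. This ratio falls as $1/M_1$, so the matrix $C$ must be modified for $M_1$ above a few tens of TeV.
\end{itemize}

Like the efficiency calculation of Ref.~\cite{Zhang}, ours omits $\Delta\mathrm L=1$ scatterings, thermal masses and quantum statistics in the rates. We have not bounded these corrections. In the thermal case, scatterings and spectator processes change the result by at most a few tens of percent~\cite{RPR}. A loss of a factor of two in $\YB$ would move the sufficient mass from $4$ to $16$~TeV.

Pauli blocking of the inflaton decay can be estimated separately. The RHNs are injected with momentum $p_N=(M_\phi^2/4-M_1^2)^{1/2}$ and occupation number $2\pi^2\Gamma_\phi n_\phi/(Hp_N^3)$. This is about $0.24$ at $x=1/2$ and $0.08$ at $x=1$, so some early decays are delayed. For $M_\phi=5M_1$ the occupation number is $14$ times smaller, and Eq.~\eqref{eq:main} gives a sufficient mass of about $11$~TeV.

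\subsection{Summary}

Table~\ref{tab:cmp} compares our result with the closest earlier ones.

\begin{table}[t]
\centering
\begin{tabular}{llc}
\hline
$N_1$ production&CP source&$M_1$ reached (GeV)\\
\hline
Inflaton decay, $7.8\leq K\leq45$~\cite{Zhang}&L-violating&$2\times10^7$\\
Inflaton decay, two flavors, $K\leq3$~\cite{Zhang}&L-violating&$6\times10^6$\\
Thermal~\cite{RPR}&L-conserving&$\sim10^6$\\
Inflaton decay, $K=45$ (this work)&L-conserving&$4\times10^3$\\
\hline
\end{tabular}
\caption{Lowest RHN masses found for non-resonant leptogenesis from $N_1$ decays.}
\label{tab:cmp}
\end{table}

\begin{itemize}
\item At the same $K$ and $M_\phi/M_1$, the mass in Eq.~\eqref{eq:point} is $5000$ times smaller than the limit of Ref.~\cite{Zhang}. That limit continues to describe spectra for which Eq.~\eqref{eq:eps} is negligible.
\item The lower bound~\eqref{eq:main} and the upper bound~\eqref{eq:ceiling} have the same dependence on $M_1$ and $M_\phi$, but their coefficients differ by a factor of about $70$. We have shown that $4$~TeV is sufficient, and have not determined the minimum.
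\item The inflaton must be light. For $M_1=4$~TeV and $\zRH=5$, Eq.~\eqref{eq:ceiling} requires $M_\phi\lesssim200\,M_1$.
\end{itemize}

\section{Connecting to inflation}\label{sec:inf}

An inflaton this light is natural in small-field models. Let $\phi$ be a real scalar whose vacuum value $v_\phi$ generates $M_1$, while $M_\Psi$ is a bare mass. We take the Coleman--Weinberg potential with a small linear term,
\begin{align}
V(\phi)=A\phi^4\left[\ln\frac{\phi}{v_\phi}-\frac14\right]+V_0-J\phi\;,\qquad V_0=\frac14Av_\phi^4\;.
\end{align}
Iso, Kohri and Shimada~\cite{IKS} showed that such a term brings the spectral index of the small-field model into agreement with the data. As in Ref.~\cite{Zhang}, we assume the form of the potential and the absence of other decay channels. The inflaton mass and width are
\begin{align}
M_\phi=2\sqrt A\,v_\phi\;,\qquad
\Gamma_\phi=\frac{M_1^2M_\phi}{16\pi v_\phi^2}\left(1-\frac{4M_1^2}{M_\phi^2}\right)^{3/2}.
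\end{align}
The conditions $M_\phi=3M_1$ and $\zRH=5$ of Sec.~\ref{sec:mass} then tie the RHN mass to the quartic coupling,
\begin{align}
M_1=0.016\,A\,\mpl\;.\label{eq:MA}
\end{align}

The coupling $A$ is fixed by the scalar amplitude $A_s=2.1\times10^{-9}$. We work at leading order in slow roll and in the large logarithm $\ell=\ln(v_\phi/\phi_*)$, where $\phi_*$ is the field at horizon crossing. Near the origin, $V_{,\phi}=-\lambda(\phi_0^3+\phi^3)$, with $\lambda=4A\ell$ and $\phi_0^3=J/\lambda$. We choose $J$ such that $\phi_*=\phi_0/2$, and define $I_0=\int_{1/2}^\infty\dd t/(1+t^3)=0.724$. The number of e-folds and the observables are
\begin{align}
N_*=\frac{V_0I_0}{\lambda\phi_0^2M_\mathrm{pl}^2}\;,\qquad
n_s=1-\frac{3I_0}{2N_*}\;,\qquad
A_s=\frac{16\,\lambda N_*^3}{243\pi^2I_0^3}\;,\label{eq:sr}
\end{align}
where $M_\mathrm{pl}$ is the reduced Planck mass. For matter-like reheating and the pivot scale $0.05~\mathrm{Mpc}^{-1}$, we also have~\cite{Planck10}
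\begin{align}
N_*\simeq61.6+\ln\frac{V_0^{1/4}}{M_\mathrm{pl}}+\frac1{12}\ln\frac{\rho_\mathrm{RH}}{g_*V_0}\;.\label{eq:Nstar}
\end{align}
Substitution shows that Eqs.~\eqref{eq:MA}--\eqref{eq:Nstar} are solved by $N_*\simeq32.7$, $\ell\simeq23$, $A\simeq3.7\times10^{-14}$, $v_\phi\simeq5.6\times10^{10}$~GeV and $\phi_0\simeq10$~GeV. These values give
\begin{align}
M_1\simeq7~\mathrm{TeV}\;,\qquad\TRH\simeq1.4~\mathrm{TeV}\;,\qquad n_s\simeq0.967\;,
\end{align}
with negligible tensor modes. The spectral index agrees with the measured $n_s=0.9649\pm0.0042$~\cite{Planck10}. At this mass Eq.~\eqref{eq:main} gives $\YB>1.1\times10^{-10}$, so the observed asymmetry is obtained for a somewhat smaller $h$. By comparison, the large-field Coleman--Weinberg example of Ref.~\cite{Zhang} requires $M_1\geq2\times10^{11}$~GeV.

\section{Conclusions}\label{sec:con}

Non-thermal leptogenesis from inflaton decays can work at the TeV scale in the type-I seesaw model, with three RHNs and no resonant enhancement. The required ingredients are an approximate lepton number, a light inflaton, and a reheating temperature a few times below $M_1$. Inverse decays then erase the asymmetry in two flavors and spare the third.

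We bounded the solution of the leading-order Boltzmann equations from above and below, including non-instantaneous reheating, spectator processes and flavor equilibration. The attainable asymmetry scales as $\sqrt{M_1}$. For couplings that fit the oscillation data, the observed value is reached at $M_1=4$~TeV and $\TRH=800$~GeV. This mass is more than three orders of magnitude below the non-thermal limits of Ref.~\cite{Zhang}, and more than two below the thermal limit for the same neutrino sector~\cite{RPR}. A tilted Coleman--Weinberg potential supplies a suitable inflaton. Finding the smallest viable mass will require thermal corrections and a treatment of the electroweak crossover.

\end{document}
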